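# The Parameterized Complexity of Routing with Load-Dependent Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider connecting $p$ terminal pairs in an undirected graph $G$ by paths, where the cost of each edge is a nondecreasing function of the number of paths using it. We show that a cheapest routing can be found in $f(p)\cdot|G|^3$ time whenever the first path on each edge is free. The costs are otherwise arbitrary, and the number of shared edges is not part of the parameter. The algorithm also handles vertex costs and Steiner trees. It generalizes both the Disjoint Paths theorem of Robertson and Seymour, where sharing is forbidden, and the theorem of Fluschnik, Kratsch, Niedermeier, and Sorge on Minimum Shared Edges, where all pairs coincide.

We complete this result to a dichotomy. For any set of allowed edge cost functions, the problem is fixed-parameter tractable with respect to $p$ if all functions are linear, all are fixed charges, or all leave the first path free. In every other case it is W[1]-hard.

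**Key words:** Fixed-parameter tractability; W-hardness; disjoint paths; shared edges; irrelevant vertex technique; network design.

## 1 Introduction

Many routing problems differ only in what they charge for using an edge repeatedly. A *cost function* is a nondecreasing function $c\colon\mathbb N_0\to\mathbb Q_{\ge0}\cup\{\infty\}$ with $c(0)=0$ and $c(1)<\infty$.

> **Minimum Cost Routing (MCR)**
> *Input:* An undirected graph $G$, vertex pairs $(s_1,t_1),\dots,(s_p,t_p)$, a cost function $c_e$ for each edge $e$, and a rational budget $\kappa$.
> *Question:* Are there $s_i$-$t_i$ paths $P_i$, $i\in[p]$, with $\sum_e c_e(\operatorname{load}(e))\le\kappa$?

The paths are called *routes*, and $\operatorname{load}(e)$ is the number of routes containing $e$. Pairs may repeat, and $c_e$ is given by its values on $[p]$. For a set $\Gamma$ of computable cost functions, $\Gamma$-MCR is the restriction to instances with all $c_e\in\Gamma$. A cost function $c$ is

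- *linear* if $c(\ell)=\ell\cdot c(1)$ for all $\ell$,
- a *fixed charge* if $c(\ell)=c(1)$ for all $\ell\ge1$, and
- a *sharing penalty* if $c(1)=0$.

Linear costs give Shortest Path, and fixed charges give Steiner Forest. Sharing penalties describe an existing network in which one pays to guard or to enlarge the links that several routes have in common. Infinite penalties give Edge-Disjoint Paths. Unit penalties and $p$ copies of one pair give Minimum Shared Edges (MSE).

We determine for which sets $\Gamma$ the problem is fixed-parameter tractable (FPT) with respect to the number $p$ of routes.

**Related Work.** MSE is due to Omran et al. [20]. Assadi et al. [2] generalized it to Minimum Vulnerability, where edges have capacities and an edge costs its weight once its load exceeds a threshold. Fluschnik et al. [10] proved that undirected MSE is FPT with respect to $p$, using treewidth reduction [19], and asked whether this carries over to Minimum Vulnerability. Grüttemeier et al. [13] treated a weighted cut version. Sheng and Gutin [25] gave a $p^p\cdot|G|^{O(1)}$-time algorithm for Minimum Vulnerability; its branching needs a threshold of at least one. These algorithms concern a single terminal pair and rely on the max-flow min-cut theorem.

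For several pairs, Robertson and Seymour [21] proved that Disjoint Paths is FPT. Korhonen et al. [15] improved the dependence on the graph size, and Cavallaro et al. [5] the dependence on $p$. These algorithms decide whether sharing can be avoided, but do not minimize it. Minimizing the total length of disjoint paths is W[1]-hard [3, 16]; see [27] for recent algorithms. In directed graphs, Disjoint Paths is NP-hard for two pairs [11]. Lopes and Sau [17] studied a directed relaxation that counts congested vertices, and Brand et al. [4] studied load-dependent costs under structural parameters.

**Our Contributions.** Our main result is that MCR with arbitrary sharing penalties is FPT with respect to $p$ (Section 5). Penalties may also be placed on vertices, and terminal pairs may be replaced by terminal sets. To our knowledge, this is new even for minimizing the number of shared edges.

We then show that shortest paths, Steiner forests, and sharing penalties are the only tractable cases. If $\Gamma$ is contained in none of the three classes, then $\Gamma$-MCR is W[1]-hard (Section 6).

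With several pairs, sharing is no longer governed by small cuts. Two routes that join opposite corners of a large planar grid must meet, and the cheapest place to meet can be anywhere. The same example shows that the center of a large flat wall, which is the vertex deleted in [21], may be needed by every optimal routing.

We instead descend through nested parts of the wall, always entering a part that can be simulated at no greater cost by the parts next to it. We then show that some optimal routing enters one of these parts only along a few prescribed paths, so that it can be diverted. This requires a version of the linkage combing lemma of Golovach et al. [12] that does not assume planarity (Section 4), since shared vertices let routes cross.

## 2 Preliminaries

For parameterized complexity and for (nice) tree decompositions we refer to [7].

**Graphs.** Graphs are simple and undirected, and $|G|=|V(G)|+|E(G)|$. *Disjoint* means vertex-disjoint. A vertex set is *connected* if it induces a nonempty connected graph. We write $N(X)$ and $N[X]$ for the open and closed neighborhood of $X$.

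A *separation* of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$. Its *order* is $|X\cap Y|$. A *clique model* of order $\theta$ consists of $\theta$ disjoint, connected, pairwise adjacent vertex sets, its *branch sets*. We use the standard fact that, for any family of pairwise intersecting connected sets, every tree decomposition has a bag meeting all of them.

**Linkages.** A *linkage* is a union of disjoint paths, where one-vertex paths are allowed. Its *ends* are the ends of its paths. Two linkages are *equivalent* if their paths have the same pairs of ends.

**Routings.** Our algorithm solves the following problem.

> **Minimum Penalty Routing**
> *Input:* A graph $G$, nonempty sets $T_1,\dots,T_p\subseteq V(G)$, and a sharing penalty $c_x$ for each $x\in V(G)\cup E(G)$.
> *Task:* Find a routing of minimum cost, or report that no routing has finite cost.

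Here a *routing* is a tuple $(F_1,\dots,F_p)$ of subgraphs such that $T_i$ lies in one component of $F_i$. The load of $x$ is the number of $F_i$ containing $x$, and the cost is $\sum_x c_x(\operatorname{load}(x))$. We put $T=\bigcup_iT_i$ and $k=\sum_i|T_i|$, so $p\le k$.

Since penalties are nondecreasing, an optimal routing can be chosen to consist of trees $F_i$ whose leaves lie in $T_i$. We subdivide each edge and move its penalty to the new vertex. Thus, in Sections 3 and 5, only vertices have penalties.

A vertex $v\notin T$ is *irrelevant* if deleting it does not change the optimum, which is $\infty$ if no routing exists. Running times count an addition or comparison of costs as one step. All costs that arise are sums of at most $|G|$ input values.

## 3 An Algorithm for Small Treewidth and Small Boundary

Let $H$ be a graph with vertex penalties and let $B\subseteq V(H)$. A *partial routing* is any tuple $(F_1,\dots,F_p)$ of subgraphs of $H$. Its *pattern* on $B$ records, for each $i$, the set $V(F_i)\cap B$ and its partition by the components of $F_i$. Its *inner cost* is $\sum_{v\notin B}c_v(\operatorname{load}(v))$. There are at most $(|B|+1)^{p|B|}$ patterns, and the pattern determines the loads on $B$.

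**Proposition 1.** *Given $H$, $B$, $p$, and a tree decomposition of width $\omega$, one can find for every pattern a partial routing of minimum inner cost with that pattern, or report that none exists. The time is linear in the input size, times a computable function of $p$, $|B|$, and $\omega$.*

*Proof.* We use the dynamic program of [10, Section 4] with a different cost rule. Add $B$ to all bags and pass to a nice tree decomposition with introduce edge nodes, empty leaf bags, and root bag $B$. For each node and each pattern on its bag, consider the partial routings with that pattern in the graph introduced so far. Store the minimum total penalty of the forgotten vertices.

An introduced vertex is added as a singleton class for any subset of the indices. An introduced edge merges the classes of its endpoints for any subset of the indices that contain both. Forgetting $v$ adds $c_v(\ell)$, where $\ell$ is the load of $v$ in the pattern. A join node combines two patterns with the same vertex sets by taking the finest common coarsening of each pair of partitions and adding the values.

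These rules list all ways in which a partial routing restricts to the children, and each vertex outside $B$ is charged once. Backtracking gives the partial routings. ∎

## 4 Rerouting a Linkage onto Rails

A *layering* of a graph $H$ is a partition $\Lambda_0,\dots,\Lambda_{m+1}$ of $V(H)$ such that $\Lambda_1,\dots,\Lambda_m$ are connected and every edge lies inside one layer or joins two consecutive layers. This section establishes the following result.

**Theorem 2.** *For every $q$ there are computable numbers $r=r(q)\ge2$ and $m=m(q)$ with the following property. Let $H$ have a layering $\Lambda_0,\dots,\Lambda_{m+1}$ and $r$ disjoint paths from $\Lambda_0$ to $\Lambda_{m+1}$, called rails. For every linkage in $H$ with at most $q$ paths, there are an equivalent linkage $L'$ and an index $d\in[m]$ such that*

1. *$\Lambda_d$ contains no end of $L'$, and*
2. *every edge of $L'$ with an endpoint in $\Lambda_d$ lies on a rail.*

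We first bound how often the linkage traverses a long run of layers. Menger's theorem then moves the traversing paths onto the rails, but may permute their ends. We do this in many places and select a range of places whose permutations cancel.

The first step uses the Unique Linkage Theorem. An explicit bound is given in [5].

**Theorem 3** (Robertson and Seymour [22]). *There is a computable function $w$ with the following property. If a linkage with at most $q$ paths contains every vertex of a graph $H$, and no other linkage in $H$ is equivalent to it, then $H$ has treewidth at most $w(q)$.*

We set
$$w=w(q),\quad r=2w+2,\quad \ell=2r+2,\quad M=2\cdot r!+2,\quad m=(2q+1)(\ell M^{r+1}+1).$$
Call an edge *paid* unless it lies inside one of $\Lambda_1,\dots,\Lambda_m$. Among the linkages equivalent to the given one, let $L$ have the fewest paid edges.

An *interval* $[a,b]$, where $1\le a<b\le m$, has *length* $b-a$ and *inner layers* $\Lambda_{a+1},\dots,\Lambda_{b-1}$. A *crossing* of $[a,b]$ is a subpath of $L$ with one end in $\Lambda_a$, one end in $\Lambda_b$, and all other vertices in inner layers. Distinct crossings of an interval share no edge and no inner vertex. Every subpath of $L$ that meets both $\Lambda_a$ and $\Lambda_b$ contains a crossing.

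The contraction argument in the next proof is a standard way of applying Theorem 3; compare [12, 23].

**Lemma 4.** *Every interval of length at least $w+1$ has at most $r$ crossings.*

*Proof.* Consider the layers $\Lambda_i$, $i\in[m]$, that meet $L$. Partition each of them into connected parts, each part containing exactly one component of the subgraph of $L$ induced by that layer. Form $\hat H$ from the union of $L$ and these graphs $H[\Lambda_i]$ by contracting every part. Then $L$ becomes a linkage $\hat L$ containing all vertices of $\hat H$. The edges of $\hat L$ correspond to the paid edges of $L$, and all other edges of $\hat H$ come from unpaid edges.

Any other linkage in $\hat H$ equivalent to $\hat L$ would omit an edge of $\hat L$. Expanding the parts would give a linkage equivalent to $L$ with fewer paid edges. Hence $\hat H$ has treewidth at most $w$ by Theorem 3.

Suppose the interval has at least $2w+3$ crossings. Their images are edge-disjoint subpaths of $\hat L$, each with at least one edge. Taking every second one along each path of $\hat L$ gives $w+2$ disjoint paths. Each of them meets the images of $w+2$ fixed layers of the interval, and these images are disjoint connected sets.

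The unions of one such path with one such layer are connected and pairwise intersecting. Any $w+1$ vertices miss a path and a layer, so no bag of size at most $w+1$ meets all these unions. This contradicts the treewidth bound. ∎

*Proof of Theorem 2.* We proceed in four steps.

*Choosing an interval.* As $L$ has at most $2q$ ends, some interval of length $\ell M^{r+1}$ has no end of $L$ in any of its layers. Cut it into $M$ intervals of equal length, called *blocks*. Every block has at least as many crossings as the whole interval. If some block has more, move to that block and repeat.

After $r$ moves, the interval would have length $\ell M$ and at least $r$ crossings, and Lemma 4 would forbid a further move. So we reach an interval $I=[a_0,a_M]$ with blocks $J_j=[a_{j-1},a_j]$ of length at least $\ell$, such that $I$ and all its blocks have the same number $\lambda\le r$ of crossings.

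Let $P_1,\dots,P_\lambda$ be the crossings of $I$, directed away from $\Lambda_{a_0}$. Each $P_i$ contains exactly one crossing of each block, and there are no other crossings of blocks.

*Cutting the crossings into pieces.* For $j\in[M-1]$, let $u_{i,j}$ be the first vertex of $P_i$ in $\Lambda_{a_j}$. Before $u_{i,j}$, the path $P_i$ stays in layers of index less than $a_j$. After $u_{i,j}$, it stays in layers of index greater than $a_{j-1}$, because it crosses $J_j$ only once.

For even $j$ with $2\le j\le M-2$, the *$j$-pieces* are the $\lambda$ disjoint subpaths of the $P_i$ from $u_{i,j-1}$ to $u_{i,j+1}$. We claim:

$$\text{every vertex of $L$ in an inner layer of $J_j$ lies on a $j$-piece.}\tag{1}$$

Let $u$ be such a vertex. Walk from $u$ along $L$ until first reaching $\Lambda_{a_0}\cup\Lambda_{a_M}$. This happens because the layers of $I$ contain no end of $L$. The walk finishes with a crossing of $J_1$ or $J_M$, which is an initial or final segment of some $P_i$. Since the walk has no earlier vertex in $\Lambda_{a_0}\cup\Lambda_{a_M}$, all of it lies on $P_i$. By the preceding bounds on the layer indices, $u$ lies neither before $u_{i,j-1}$ nor after $u_{i,j+1}$. This proves (1).

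*Rerouting in one block.* Fix such an even $j$ and let $d_j=a_{j-1}+r+1$. The block $J_j$ has at least $r$ inner layers on each side of $\Lambda_{d_j}$. Take the union of the $j$-pieces and the subgraph of $H$ induced by the inner layers of $J_j$. Delete all edges that have an endpoint in $\Lambda_{d_j}$ and lie on no rail, and call the result $H_j$.

We show that $H_j$ has $\lambda$ disjoint paths from $\{u_{i,j-1}: i\in[\lambda]\}$ to $\{u_{i,j+1}: i\in[\lambda]\}$. A set $S$ of fewer than $\lambda$ vertices misses a $j$-piece $P$, a rail $R$, and two inner layers $\Lambda_a,\Lambda_b$ of $J_j$ with $a<d_j<b$. Let $R'$ be a minimal subpath of $R$ between these two layers.

Follow $P$ to its first vertex in $\Lambda_a$, go inside $\Lambda_a$ to $R'$, and follow $R'$. Then go inside $\Lambda_b$ to the last vertex of $P$ in $\Lambda_b$, and follow $P$ to its end. This walk lies in $H_j-S$, so Menger's theorem gives the $\lambda$ paths. They join $u_{i,j-1}$ to $u_{\sigma_j(i),j+1}$ for some permutation $\sigma_j$ of $[\lambda]$.

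*Cancelling the permutations.* There are $r!$ permutations $\sigma_2,\sigma_4,\dots,\sigma_{M-2}$. Two of their $r!+1$ prefix products, counting the empty one, coincide. Thus $\sigma_{j''}\circ\dots\circ\sigma_{j'+2}\circ\sigma_{j'}$ is the identity for some even $j'\le j''$.

For every even $j$ in this range, replace the $j$-pieces by the paths found in $H_j$. By (1), $H_j$ meets $L$ only in the $j$-pieces, and different graphs $H_j$ meet only in common ends of their pieces. The new paths therefore concatenate to disjoint paths from $u_{i,j'-1}$ to $u_{i,j''+1}$ that otherwise avoid the rest of $L$. We obtain a linkage $L'$ equivalent to $L$. Every edge of $L'$ with an endpoint in $\Lambda_{d_{j'}}$ belongs to $H_{j'}$, and hence to a rail. So $d=d_{j'}$ is as required. ∎

## 5 Fixed-Parameter Tractability for Sharing Penalties

We now turn to the main result.

**Theorem 5.** *Minimum Penalty Routing can be solved deterministically in $f(k)\cdot|G|^3$ time, where $k=\sum_i|T_i|$ and $f$ is computable. In particular, MCR with sharing penalties is FPT with respect to $p$.*

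As in [21], we delete irrelevant vertices until the treewidth is small. We find them in a large clique model (Lemma 10) or in a large flat wall (Lemmas 11 and 12). Both correctness proofs reroute in an auxiliary graph in which an optimal routing becomes disjoint. The algorithm does not know this graph, so its choice of vertex has to work for every possible one.

**Lifting a Routing.** Let $(F_1,\dots,F_p)$ be a routing by trees and put $\mu(v)=\max\{1,\operatorname{load}(v)\}$. The *lift* $\tilde G$ has $\mu(v)$ *copies* of each vertex $v$. Two copies are adjacent if their originals are equal or adjacent. Let $\pi$ map each copy to its original.

Giving the trees through $v$ distinct copies of $v$ yields disjoint trees $\tilde F_i$ with terminal sets $\tilde T_i$. If $C$ is connected in $G$, then $\pi^{-1}(C)$ is connected in $\tilde G$.

**Observation 6.** *Let $\tilde F'_1,\dots,\tilde F'_p$ be disjoint subgraphs of $\tilde G$ such that $\tilde T_i$ lies in one component of $\tilde F'_i$. Their images under $\pi$ form a routing that costs no more than $(F_1,\dots,F_p)$. The load of a vertex in it is at most the number of its copies that are used.*

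Indeed, the new load of $v$ is at most $\mu(v)$, and $c_v(\mu(v))=c_v(\operatorname{load}(v))$. This is where we need $c_v(1)=0$.

**Walls.** For odd $h\ge3$, take the grid on $[2h]\times[h]$, delete the edges $\{(a,b),(a,b+1)\}$ with $a+b$ odd, and then delete the two vertices of degree one. An *$h$-wall* is a subdivision of this graph. Its *perimeter* is its outer cycle. Its two pairs of *opposite corners* are $(1,1),(2h,h)$ and $(2,h),(2h-1,1)$.

We use the following version of the Flat Wall Theorem [21, 14].

**Theorem 7** (Sau et al. [24, Theorem 8]). *There are computable functions $\alpha,\omega,g$ and an algorithm that, given $G$, $\theta$, and an odd $h\ge3$, returns one of the following in $g(\theta,h)\cdot|G|$ time:*

1. *a report that $G$ has a clique model of order $\theta$;*
2. *a tree decomposition of $G$ of width at most $\omega(\theta,h)$;*
3. *disjoint sets $A,Y\subseteq V(G)$ with $|A|\le\alpha(\theta)$, an $h$-wall $W$ in $G[Y]$, and a tree decomposition of $G[Y]$ of width at most $\omega(\theta,h)$, such that*
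   - *every vertex of $Y$ with a neighbor outside $Y\cup A$ lies on the perimeter of $W$, and*
   - *$G[Y]$ has no two disjoint paths joining the two pairs of opposite corners.*

In the terminology of [24], $G[Y]$ is the compass of a flatness pair, and the last property follows from its rendition. Note that the bound on $|A|$ does not depend on $h$.

**Large Clique Models.** We need two more known results.

**Theorem 8** (Robertson and Seymour [21, Section 5]). *Let $S\subseteq V(H)$, and let a clique model of order at least $2|S|$ in $H$ be given. Suppose that no separation $(X,Y)$ of order less than $|S|$ has $S\subseteq X$ and $X$ disjoint from some branch set. Then, for every partition of $S$ into nonempty sets $S_1,\dots,S_n$, there are disjoint connected subgraphs $D_1,\dots,D_n$ with $V(D_i)\cap S=S_i$.*

Let $C$ be a connected set in a graph $H$ and let $z\notin N[C]$. A *$z$-$C$ separator* is a set $S$ disjoint from $C\cup\{z\}$ such that the vertex set $R(S)$ of the component of $z$ in $H-S$ misses $C$. The enumeration of important separators gives the following.

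**Theorem 9** ([18, 6]; see [7, Chapter 8]). *In $4^kk^{O(1)}|H|$ time one can list at most $4^k$ $z$-$C$ separators of size at most $k$ such that every $z$-$C$ separator $S$ of size at most $k$ satisfies $R(S)\subseteq R(S')$ for a listed $S'$.*

**Lemma 10.** *Given a clique model of order $\theta=k(k+1)4^k+1$ in $G$, one can find an irrelevant vertex in $2^{O(k)}|G|$ time.*

*Proof.* *Construction.* Obtain $G^+$ by adding a vertex $z$ with neighborhood $T$. Choose $k+1$ branch sets $C_1,\dots,C_{k+1}$ that miss $T$. Apply Theorem 9 to $z$ and each $C_j$, and mark every branch set that meets a listed separator. Some branch set $C^*$ stays unmarked. We output any $v\in C^*$.

*Correctness.* We first show the following.

(∗) If $R\ni z$ is connected in $G^+$, $|N(R)|\le k$, and $N[R]$ misses some branch set, then $N[R]$ misses $C^*$.

The union of any two branch sets is connected, so every branch set that meets $N[R]$ meets $N(R)$. Hence $N[R]$ misses some $C_j$ with $j\le k+1$. Then $N(R)$ is a $z$-$C_j$ separator, and $N[R]\subseteq R(S')\cup S'$ for a listed $z$-$C_j$ separator $S'$. The connected set $C^*\cup C_j$ misses $S'$, and therefore also misses $R(S')$. This proves (∗). Taking $R=\{z\}$ shows that $v\notin T$.

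We may assume that the optimum is finite. Take an optimal routing by trees that minimizes the load of $v$, and suppose this load is positive. Consider its lift, with the clique model formed by the preimages of the branch sets, and let $Z=\bigcup_i\tilde T_i$.

Call a separation $(X,Y)$ of $\tilde G$ *good* if $Z\subseteq X$ and $X$ misses a branch set. The separation $(Z,V(\tilde G))$ is good and has order $k$. Choose a good separation $(X,Y)$ of minimum order and, subject to that, with $|X|$ maximum. Put $S=X\cap Y$. Every branch set that misses $S$ lies in $Y\setminus X$.

We claim that $\pi^{-1}(C^*)$ misses $S$. Let $U$ be the union of the components of $\tilde G-S$ that meet $Z$, and let $S_0=(Z\setminus U)\cup N(U)\subseteq S$. Since $U\cup S_0\subseteq X$, the separation $(U\cup S_0,V(\tilde G)\setminus U)$ is good. Hence $S_0=S$. It follows that the connected set $R=\{z\}\cup\pi(U)$ of $G^+$ satisfies
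$$N[R]=\{z\}\cup\pi(U\cup S).$$
So $|N(R)|\le|S|\le k$, and $N[R]$ misses a branch set. Now (∗) gives the claim.

Fix a copy $\tilde v$ of $v$. By the claim, $\tilde v\in Y\setminus X$. The graph $H=\tilde G[Y]-\tilde v$ contains at least $\theta-k-1\ge2k$ branch sets that miss $X$. With these, $H$ and $S$ satisfy the hypothesis of Theorem 8. Indeed, if $(X_1,Y_1)$ violated it, then
$$(X\cup X_1\cup\{\tilde v\},\;Y_1\cup\{\tilde v\})$$
would be a good separation of order at most $|S|$ with a larger first side.

Apply Theorem 8 to the partition of $S$ into the nonempty sets $S\cap V(\tilde F_i)$ and singletons for the remaining vertices. Replace each $\tilde F_i$ by its restriction to $X$, together with the connected subgraph obtained for $S\cap V(\tilde F_i)$ if this set is nonempty. The new subgraphs are disjoint, connect their terminals, and avoid $\tilde v$. Observation 6 gives an optimal routing with smaller load on $v$, a contradiction. ∎

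**Flat Walls.** We first extract a simpler structure from the third outcome of Theorem 7. Call the elements of $[h]^2$ *cells*, and those in $\{2,\dots,h-1\}^2$ *interior*. An *$h$-map* in $G-A$ is a family $(V_x)_{x\in[h]^2}$ of disjoint connected sets such that

- **(M1)** $V_x$ and $V_y$ are adjacent whenever $\|x-y\|_1=1$, and
- **(M2)** if $x$ is interior, every neighbor of $V_x$ in $G-A$ lies in some $V_y$ with $\|x-y\|_\infty\le1$.

**Lemma 11.** *In the third outcome of Theorem 7, one can find in $O(|G|)$ time an $h$-map in $G-A$ whose sets lie in $Y$.*

*Proof.* Let $W_{(a,b)}$ consist of the wall vertices $(2a-1,b)$ and $(2a,b)$, where they exist. Add the inner vertices of each subdivided edge to the set of one of its endpoints. This partitions $V(W)$ into connected sets satisfying (M1). Interior sets miss the perimeter, and the four corners lie in the sets of the four corner cells.

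Let $P$ be a path in $G-A$ from $W_x$ to $W_y$, where $x$ is interior and no inner vertex of $P$ is in $W$. Only the last vertex of $P$ can be on the perimeter, so $P$ lies in $G[Y]$. We claim that $\|x-y\|_\infty\le1$.

Otherwise, by the symmetries of the square, we may assume that $x=(a,b)$ and $y=(a',b')$ with $a'\ge a+2$ and $b'<h$. Consider the following two sequences of cells, in which every step other than $x\to y$ is a straight segment:
$$(1,1)\to(a+1,1)\to(a+1,h)\to(h,h),$$
$$(1,h)\to(1,b)\to x\to y\to(a',1)\to(h,1).$$
They are disjoint, as $b>1$ and $b'<h$. Using $P$ for the step $x\to y$, they yield disjoint paths in $G[Y]$ between opposite corners, a contradiction.

Now consider each component of $G-A-V(W)$ that has a neighbor in an interior set $W_x$. It lies in $Y$. Add it to one such set, and let $V_x$ be the enlarged sets. If $x$ is interior, then every neighbor of $V_x$ in $G-A$ lies in some $V_y$, and a path as above joins $W_x$ to $W_y$. This gives (M2). ∎

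**Lemma 12.** *For all $k$ and $\alpha$ there is a computable odd number $h=h(k,\alpha)$ with the following property. Suppose we are given a set $A$ with $|A|\le\alpha$, an $h$-map in $G-A$, and a tree decomposition of width $\omega$ of the graph induced by the sets of the map. Then an irrelevant vertex can be found in $g'(k,\alpha,\omega)\cdot|G|$ time, for a computable function $g'$.*

*Proof.* *Construction.* Let $q=2k(\alpha+2)$, and take $r$ and $m$ from Theorem 2. Put
$$N=(r+\alpha+1)^{k(r+\alpha)},\qquad h_{m+1}=r,\qquad h_i=(N+1)h_{i+1}+2\quad(i\in[m]).$$
Let $h$ be the least odd number with $h\ge(k+1)h_1+2$. For a set $Q$ of cells, write $V(Q)=\bigcup_{x\in Q}V_x$.

A *square of level $i$* is an $h_i\times h_i$ block of interior cells. A square $Q$ of level $i\le m$ has $N+1$ *children*. These are the disjoint squares of level $i+1$ placed side by side directly below the top $r$ rows of $Q$, avoiding its first and last columns. They also avoid its last row, since $r+h_{i+1}<h_i$.

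For each of the $r$ leftmost cells $x$ in the top row of a square $Q$, fix an edge from $V_x$ to the set of the cell above $x$. These are the *entry edges* of $Q$. Their endpoints outside $V(Q)$ are the *ports* of $Q$.

Let $Q'$ be a child of $Q$. In a grid with $r$ rows, any $r$ cells of the top row can be joined to any $r$ cells of the bottom row by disjoint paths. This follows from Menger's theorem, since fewer than $r$ cells miss a row, a source column, and a target column. By (M1), we can thus fix $r$ disjoint paths in $G$ that start with the entry edges of $Q$, end with the entry edges of $Q'$, and have all inner vertices in the sets of the top $r$ rows of $Q$. Their union is the *cable* of $Q'$. Define
$$G_{Q'}=G[V(Q')\cup A]\cup(\text{cable of }Q'),\qquad B_Q=A\cup\{\text{ports of }Q\}.$$
The graph $G_{Q'}$ contains $B_Q$ and misses $V(Q'')$ for every other child $Q''$. Restricting the given tree decomposition and adding $A$ to all bags gives one of $G_{Q'}$ of width at most $\omega+\alpha$.

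Among $k+1$ disjoint squares of level 1, choose $Q_1$ with $V(Q_1)\cap T=\emptyset$. For $i=1,\dots,m$, do the following.

1. Apply Proposition 1 to $G_{Q'}$ and $B_{Q_i}$ for every child $Q'$ of $Q_i$.
2. For each pattern on $B_{Q_i}$ that some child realizes, mark one child that realizes it at minimum inner cost.
3. Let $Q_{i+1}$ be an unmarked child. One exists, because there are at most $N$ patterns.

We output any $v\in V(Q_{m+1})$. The running time is as claimed.

*Correctness.* Define
$$\Lambda_0=V(G)\setminus(A\cup V(Q_1)),\qquad \Lambda_i=V(Q_i\setminus Q_{i+1})\ \ (i\in[m]),\qquad\Lambda_{m+1}=V(Q_{m+1}).$$
Each $Q_{i+1}$ avoids the border of $Q_i$, so (M1) and (M2) show that this is a layering of $G-A$. The cables of $Q_2,\dots,Q_{m+1}$ overlap in their entry edges and together form $r$ rails. The rail edges with an endpoint in $\Lambda_i$ are exactly the edges of the cable of $Q_{i+1}$.

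We may again assume that the optimum is finite. Take an optimal routing by trees whose leaves are terminals, and lift it. The graph $H=\tilde G-\pi^{-1}(A)$ has the layering $(\pi^{-1}(\Lambda_i))_i$. We lift the rails to $H$ by fixing one copy of each vertex.

Let $\tilde F$ be the union of the lifted trees. Let $D$ consist of the vertices of $\tilde F$ that lie in some $\tilde T_j$, have degree at least three, or lie in $\pi^{-1}(A)$. Then $|D|\le2k+k\alpha$. The components of $\tilde F-D$ are paths, each attached to two vertices of $D$. As $\tilde F$ is a forest, there are fewer than $|D|$ of them.

These paths and the one-vertex paths in $D\setminus\pi^{-1}(A)$ form a linkage $L$ in $H$ with at most $q$ paths. If an edge of $\tilde F$ is not in $L$, then each of its endpoints is an end of $L$ or lies in $\pi^{-1}(A)$.

Let $L'$ and $d$ be given by Theorem 2. Replacing each path of $L$ by its counterpart in $L'$ keeps the trees disjoint and connected. By Observation 6, they project to an optimal routing $(F'_1,\dots,F'_p)$. Since $\pi^{-1}(\Lambda_d)$ contains no end of $L$, all vertices of this routing in $\Lambda_d$, and all its edges with an endpoint in $\Lambda_d$, belong to the cable of $Q_{d+1}$. Therefore
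$$F'_j\subseteq G^{\rm out}\cup G_{Q_{d+1}}\quad\text{for all }j,\qquad\text{where }G^{\rm out}=G-V(Q_d).$$
The graph $G^{\rm out}$ contains all terminals. For every child $Q'$ of $Q_d$, the vertices common to $G^{\rm out}$ and $G_{Q'}$ are exactly those of $B_{Q_d}$.

Consider the partial routing $(F'_j\cap G_{Q_{d+1}})_j$. The child $Q'$ marked for its pattern differs from $Q_{d+1}$, and $G_{Q'}$ has a partial routing $(F^*_j)_j$ with the same pattern and no greater inner cost. Put
$$F''_j=(F'_j\cap G^{\rm out})\cup F^*_j.$$
Because the patterns agree, $T_j$ is still connected in $F''_j$, and no vertex of $G^{\rm out}$ changes its load. The total penalty in $V(Q_d)$ does not increase. So $(F''_j)_j$ is an optimal routing. It avoids $V(Q_{d+1})$, which contains $v$. ∎

*Proof of Theorem 5.* Take $\theta$ from Lemma 10 and $h=h(k,\alpha(\theta))$ from Lemma 12, and run the algorithm of Theorem 7.

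In the first outcome, compute a clique model of order $\theta$, which takes almost-linear time for fixed $\theta$ [15], and apply Lemma 10. In the third outcome, apply Lemmas 11 and 12. In both cases, delete the irrelevant vertex and repeat. Each round takes $O(|G|^2)$ time up to a computable factor depending on $k$.

After at most $|G|$ rounds we reach the second outcome. Apply Proposition 1 with $B=T$. Among the patterns in which each $T_i$ lies in one class of the $i$-th partition, minimize the inner cost plus the penalties on $T$. If the minimum is finite, this gives an optimal routing of the remaining graph, and hence of $G$. Otherwise no routing has finite cost. ∎

## 6 W[1]-Hardness for All Remaining Cost Functions

In this section we complete the classification.

**Theorem 13.** *Let $\Gamma$ be a set of computable cost functions. If all members of $\Gamma$ are linear, all are fixed charges, or all are sharing penalties, then $\Gamma$-MCR is FPT with respect to $p$. Otherwise it is W[1]-hard with respect to $p$.*

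We reduce from the following problem, which is W[1]-hard with respect to $k$ [9]. From now on, $k\ge3$ denotes the clique size.

> **Multicolored Clique**
> *Input:* A graph $H$ and a partition $V_1,\dots,V_k$ of $V(H)$.
> *Question:* Does $H$ have a clique with one vertex in each $V_i$?

We first treat a single function $c$, placed on every edge and scaled so that $c(1)=1$. There are two reductions, depending on whether sharing an edge can ever save cost.

**Lemma 14.** *Suppose that $c(1)=1$, that $c(\ell)<\ell$ for some $\ell$, and that $c$ is not a fixed charge. Then $\{c\}$-MCR is W[1]-hard.*

*Proof.* Let $B\ge2$ be least with $c(B)<B$, and let $b$ be greatest with $c(b)=1$. Put $\varepsilon=\min\{c(b+1),2\}-1>0$. Any set of edges with total load $\lambda$ has the following properties.

- **(a)** If $\lambda\ge1$, it costs at least $1$, with equality only if exactly one edge is used.
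- **(b)** If $\lambda\ge b+1$, it costs at least $1+\varepsilon$.
- **(c)** If $\lambda\ge B$, it costs at least $c(B)$, with equality only if exactly one edge is used.

Parts (a) and (b) hold because every used edge costs at least $1$. For (c), either some edge has load at least $B$, or the cost is at least $\lambda>c(B)$. In the reduction, (c) makes overlapping routes agree on a choice, and (b) makes detours expensive.

*Construction.* Fix an integer $N>8+8B/\varepsilon$. Obtain a graph $K$ from the complete graph on $[k]$ by replacing each edge with a *chain*, a path with $2N+1$ edges. An edge is *odd* or *even* according to its position in its chain.

We define a multiset of paths in $K$, called *tracks*. For every even edge, take the track formed by this edge and its two neighbors. At each vertex $i\in[k]$, order the incident chains cyclically, and extend each track ending at $i$ by the edge of the next chain at $i$. Now each odd edge lies on two tracks and each even edge on one. Add one-edge tracks until these numbers are $B$ and $b$. Every track has at most four edges, and the number $p$ of tracks is $O(k^2)$.

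Give each vertex $i\in[k]$ color $i$. For $i<j$, give the inner vertices of the chain between $i$ and $j$ color $i$. The graph $G$ has a vertex $(u,x)$ for each $u\in V(K)$ and each $x\in V_i$, where $i$ is the color of $u$. For $uu'\in E(K)$, join $(u,x)$ to $(u',x')$ if the colors agree and $x=x'$, or if the colors differ and $xx'\in E(H)$. These edges form the *fiber* of $uu'$.

For each track, with ends $u$ and $u'$, add a terminal pair of two new vertices. Join the first to all vertices $(u,\cdot)$ and the second to all vertices $(u',\cdot)$. The edges at each terminal also form a fiber. The *quota* of a fiber is $c(B)$ if it belongs to an odd edge, and $1$ otherwise. The budget is the sum of all quotas.

*Correctness.* Given a multicolored clique, route each pair along its track, always using the clique vertex of the appropriate color. Every fiber then costs exactly its quota.

Conversely, take a routing within the budget. Each route projects to a walk in $K$ between the ends of its track. Choose a path between these ends inside the walk, and call it the *shadow* of the track. The symmetric difference of the edge sets of a track and its shadow has even degree at every vertex. It is therefore a union of entire chains.

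Fix a chain. Let $J$ be the number of tracks whose symmetric difference contains this chain. For an edge $e$ of the chain, let $j_e$ be the number of these $J$ tracks that contain $e$. Then
$$\#\{\text{shadows through }e\}=\#\{\text{tracks through }e\}+J-2j_e,$$
and the left side is at most the total load on the fiber of $e$.

If $J=0$, every fiber of the chain costs at least its quota, by (a) and (c). If $J>0$, then $\sum_ej_e\le4J$ shows that $J-2j_e\ge1$ for all but at most eight edges. By (b) and (c), the chain then exceeds the sum of its quotas by at least $(N-8)\varepsilon-8B>0$.

Terminal fibers also cost at least their quota. Hence $J=0$ for every chain, every shadow equals its track, and every fiber costs exactly its quota. So exactly one edge of each fiber is used, and each even fiber has total load exactly $b$.

It follows that the projection of a route repeats no edge and uses no even edge outside its track. Deleting those even edges from $K$ leaves a forest, so the projection is the track itself. Thus, for two consecutive edges of a track, the used edges of their fibers share a vertex.

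At each $u\in V(K)$, all incident edges are linked through such consecutive pairs. Hence the corresponding used edges meet in one vertex $(u,x_u)$. For $i<j$, we have $x_u=x_i$ for all inner vertices $u$ of the chain from $i$ to $j$, and its last edge gives $x_ix_j\in E(H)$. So $x_1,\dots,x_k$ form a clique. ∎

The second reduction adapts the selection gadget of Slivkins [26] and the blocking routes of Amiri et al. [1]. Long connecting paths take over the role of arc directions.

**Lemma 15.** *Suppose that $c(1)=1$, that $c(\ell)\ge\ell$ for all $\ell$, and that $c$ is not linear. Then $\{c\}$-MCR is W[1]-hard.*

*Proof.* Let $d\ge2$ be least with $c(d)>d$. After adding isolated vertices, identify each $V_i$ with $[n]$.

*Construction.* Put
$$\beta(x)=5kx+3,\qquad\gamma(x,j)=5(kx+j),\qquad L=\beta(n+1),\qquad D=L+1.$$
For each $i\in[k]$, create two paths $A_i$ and $B_i$, called *lines*, with vertices $A_i[0],\dots,A_i[L]$ and $B_i[0],\dots,B_i[L]$. *Slot $x$* of a line is its subpath from position $\beta(x)$ to $\beta(x+1)$. It contains the edge from $\gamma(x,j)$ to $\gamma(x,j)+1$ for every $j\in[k]$. A *connector* is a path of length $D$ with new inner vertices. There are three kinds of terminal pairs, $O(k^2)$ in total.

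*Blockers.* For each line, take $d-2$ copies of the pair formed by its ends. Their *canonical route* is the line, of length $L$.

*Selectors.* For each $i$, take the pair $(A_i[0],B_i[L])$. For each $x\in[n]$, add a connector from $A_i[\beta(x)]$ to $B_i[\beta(x+1)]$. A canonical route follows $A_i$, one of these connectors, and then $B_i$. It has length $D+L-5k$.

*Checkers.* For $i<j$, take a pair $(s_{ij},t_{ij})$ of new vertices. For every edge of $H$ between $x\in V_i$ and $y\in V_j$, let $g=\gamma(x,j)$ and $g'=\gamma(y,i)$, and create the canonical route
$$s_{ij}\leadsto A_i[g],\,A_i[g{+}1]\leadsto B_i[g],\,B_i[g{+}1]\leadsto A_j[g'],\,A_j[g'{+}1]\leadsto B_j[g'],\,B_j[g'{+}1]\leadsto t_{ij}.$$
Here each $\leadsto$ is a new connector. This route has length $5D+4$.

The budget $\kappa$ is the sum, over all pairs, of the stated lengths.

*Correctness.* We first show that a noncanonical route is longer than the length stated for its pair. For blockers, this follows from $D>L$. A selector route with at least two connectors has length at least $2D$. One whose only connector belongs to a checker has length $D+L+1$.

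Now consider the checker for $i<j$. Every connector between lines joins an $A$-line to a $B$-line, and none joins $A_i$ to $B_j$. All connectors at a checker terminal lead to the same line. So a route needs at least five connectors, and with six it is too long. With exactly five, it visits four distinct lines.

All connectors at one line vertex lead to the same line or terminal. The route therefore uses at least one edge on each of the four lines. Connectors are attached only at positions congruent to $0$, $1$, or $3$ modulo $5$. If the route uses just one edge on each line, it must thus always step from a position $g$ to $g+1$, and it is canonical.

Since $c(\ell)\ge\ell$, the cost of a routing is at least its total length. So it meets the budget if and only if all routes are canonical and $c(\operatorname{load}(e))=\operatorname{load}(e)$ for every edge $e$. With canonical routes, connectors have load at most one. A line edge carries $d-2$ blockers, at most one selector, and at most one checker. Hence the budget is met exactly when no checker shares an edge with a selector.

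A selector using the connector for $x$ occupies the slots of $A_i$ before $x$ and the slots of $B_i$ after $x$. A checker uses the same slot on both lines, so it avoids the selector exactly when that slot is $x$. The budget can therefore be met if and only if pairwise adjacent vertices can be selected. ∎

*Proof of Theorem 13.* For linear costs, route every pair along a shortest path. For fixed charges, try all partitions of the pairs into groups and compute a minimum Steiner tree for each group [8]. For sharing penalties, use Theorem 5.

Now suppose that $\Gamma$ lies in none of the three classes. If a single $c\in\Gamma$ belongs to none of them, then Lemma 14 or Lemma 15 applies after scaling.

Otherwise, $\Gamma$ contains nonzero functions $c,c'$ that belong to no common class, because any two classes intersect only in the zero function. Consider $c+c'$ and $c+2c'$. Neither is a sharing penalty, since $c(1)+c'(1)>0$. Neither is a fixed charge, since by monotonicity $c$ and $c'$ would both be fixed charges. If both sums were linear, then $c$ and $c'$ would be linear too.

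Thus one of the sums belongs to none of the classes, and routing with it is W[1]-hard. An edge with this cost function is simulated by a path of two or three edges with cost functions from $\{c,c'\}$. ∎

Charging for the first route can cause hardness even for a single terminal pair. Thus the question of Fluschnik et al. [10] has a negative answer if threshold zero is allowed, unless FPT = W[1].

**Proposition 16.** *Undirected Minimum Vulnerability with threshold zero is W[1]-hard with respect to the number $p$ of $s$-$t$ routes.*

*Proof.* With threshold zero, every used edge costs its weight, and no load may exceed the capacity. Given an instance $(H,k)$ of Clique, take the vertex set $\{s,t\}\cup V(H)\cup E(H)$. Join $s$ to each $v\in V(H)$ with capacity $k-1$. Join each $e\in E(H)$ to its two endpoints with capacity $1$ and to $t$ with capacity $2$. Let each weight equal the capacity, let $p=k(k-1)$, and let the budget be $3p$.

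The cost of a routing is at least its total length, which is at least $3p$. Equality holds exactly when all routes have length three and all used edges are saturated. Such a routing uses $k$ vertices and $\binom k2$ edges of $H$, and it enters each of these edges from both endpoints. It exists if and only if $H$ has a $k$-clique. ∎

## 7 Conclusion

The Disjoint Paths theorem remains true when sharing is allowed at arbitrary prices and the total price is to be minimized. Together with Shortest Path and Steiner Forest, this accounts for all sets of edge cost functions for which undirected routing is FPT in the number of routes, unless FPT = W[1].

The function $f$ in Theorem 5 is far too large for practical use. Can it be brought down to the doubly exponential bound known for Disjoint Paths [5]? The classification for a single terminal pair is also not settled here. It must have further tractable cases, since convex costs then reduce to minimum-cost flow, and it has hard cases by Proposition 16.

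## References

1. S. A. Amiri, S. Kreutzer, D. Marx, R. Rabinovich. Routing with congestion in acyclic digraphs. arXiv:1605.01866, 2016.
2. S. Assadi, E. Emamjomeh-Zadeh, A. Norouzi-Fard, S. Yazdanbod, H. Zarrabi-Zadeh. The minimum vulnerability problem. *Algorithmica* 70, 2014.
3. M. Bentert, A. Nichterlein, M. Renken, P. Zschoche. Using a geometric lens to find $k$ disjoint shortest paths. arXiv:2007.12502, 2020.
4. C. Brand, R. Ganian, S. Kalyanasundaram, F. Mc Inerney. The complexity of optimizing atomic congestion. arXiv:2312.10219, 2023.
5. D. Cavallaro, M. Gorsky, S. Kreutzer, D. M. Thilikos, S. Wiederrecht. Optimal bounds for the $k$-disjoint paths problem. arXiv:2605.14902, 2026.
6. J. Chen, Y. Liu, S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.
7. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk, S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
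8. S. E. Dreyfus, R. A. Wagner. The Steiner problem in graphs. *Networks* 1, 1971.
9. M. R. Fellows, D. Hermelin, F. Rosamond, S. Vialette. On the parameterized complexity of multiple-interval graph problems. *Theor. Comput. Sci.* 410, 2009.
10. T. Fluschnik, S. Kratsch, R. Niedermeier, M. Sorge. The parameterized complexity of the minimum shared edges problem. arXiv:1602.01739, 2016; *J. Comput. Syst. Sci.* 106, 2019.
11. S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theor. Comput. Sci.* 10, 1980.
12. P. A. Golovach, G. Stamoulis, D. M. Thilikos. Combing a linkage in an annulus. *SIAM J. Discrete Math.* 37, 2023.
13. N. Grüttemeier, C. Komusiewicz, N. Morawietz, F. Sommer. Preventing small $(s,t)$-cuts by protecting edges. *WG 2021*.
14. K. Kawarabayashi, R. Thomas, P. Wollan. A new proof of the flat wall theorem. *J. Combin. Theory Ser. B* 129, 2018.
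15. T. Korhonen, M. Pilipczuk, G. Stamoulis. Minor containment and disjoint paths in almost-linear time. *FOCS 2024*.
16. W. Lochet. A polynomial time algorithm for the $k$-disjoint shortest paths problem. *SODA 2021*.
17. R. Lopes, I. Sau. A relaxation of the directed disjoint paths problem: a global congestion metric helps. *MFCS 2020*.
18. D. Marx. Parameterized graph separation problems. *Theor. Comput. Sci.* 351, 2006.
19. D. Marx, B. O'Sullivan, I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Trans. Algorithms* 9, 2013.
20. M. T. Omran, J.-R. Sack, H. Zarrabi-Zadeh. Finding paths with minimum shared edges. *J. Comb. Optim.* 26, 2013.
21. N. Robertson, P. D. Seymour. Graph minors XIII. The disjoint paths problem. *J. Combin. Theory Ser. B* 63, 1995.
22. N. Robertson, P. D. Seymour. Graph minors XXI. Graphs with unique linkages. *J. Combin. Theory Ser. B* 99, 2009.
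23. N. Robertson, P. D. Seymour. Graph minors XXII. Irrelevant vertices in linkage problems. *J. Combin. Theory Ser. B* 102, 2012.
24. I. Sau, G. Stamoulis, D. M. Thilikos. A more accurate view of the Flat Wall Theorem. arXiv:2102.06463, 2021.
25. B. Sheng, G. Gutin. Solving routing problems via important cuts. arXiv:2201.12790, 2022.
26. A. Slivkins. Parameterized tractability of edge-disjoint paths on directed acyclic graphs. *SIAM J. Discrete Math.* 24, 2010.
27. Algorithms for minimum-sum disjoint paths in undirected graphs. Preprint, arXiv:2612.20867, 2026.
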